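\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}^d}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Ha}{\mathcal{H}^1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpsi}{\tilde\psi}
\newenvironment{proof}[1][]{\par\noindent{\em Proof#1.}\ }{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{prop}{\indent\sc Proposition}

\begin{document}

\title{Exact regularity of the potential kernel and of harmonic functions for anisotropic fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}Abstract\end{center}
{\small
For every nondegenerate symmetric $\alpha$-stable operator we prove that, away from the origin, the potential kernel has exactly $2\alpha$ derivatives more than the L\'evy measure, in Besov and Sobolev spaces of every order. We also characterize boundedness and continuity of the kernel, and we determine the optimal H\"older regularity of bounded harmonic functions for each operator. For $\alpha=1$ these functions are all locally Lipschitz if and only if the spectral measure has a density in $L\log L$.}

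\section{Introduction}

Fix $d\ge2$ and $\alpha\in(0,2)$. Let $\mu$ be a finite symmetric measure on the unit sphere $\Sf\subset\R$ which is not carried by a linear hyperplane, and let $\nu(dr\,d\theta)=r^{-1-\alpha}dr\,\mu(d\theta)$. The stable semigroup with L\'evy measure $\nu$ has smooth densities $p_t$, and its {\it potential kernel} is
$$V(x)=\int_0^\infty p_t(x)\,dt .$$
This function is homogeneous of degree $\alpha-d$. Its behaviour on $\Sf$ depends on $\mu$, and it can take the value $+\infty$ there.

One calls $\nu$ a {\it $\gamma$-measure} if $\nu(B(x,r))\le cr^\gamma$ for $x\in\Sf$ and $0<r<1/2$. This always holds for $\gamma\le1$, and for $\gamma=d$ it means that $\mu$ has a bounded density. Put
$$\kappa_0=\gamma-(d-2\alpha).$$
Bogdan and Sztonyk \cite{BS} showed that $V$ is continuous on $\Sf$ if $\nu$ is a $\gamma$-measure with $\kappa_0>0$, and that boundedness of $V$ on $\Sf$ forces $\nu$ to be a $(d-2\alpha)$-measure. The first open problem listed in \cite{BS} is to characterize continuity and higher order regularity of $V$ on $\Sf$. Sztonyk \cite[Theorem 1]{Sz} then proved that, for $\gamma$-measures with $\kappa_0>0$, the kernel is of class $C^{\kappa_0}$ off the origin, with an arbitrarily small loss when $\kappa_0$ is an integer.

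Our main result is a characterization which needs no assumption on $\mu$. We write $B^s_{p,q}$ for the Besov spaces and $\C^s=B^s_{\infty,\infty}$ for the H\"older--Zygmund spaces. We write $F^s_p$ for the Sobolev spaces $(1-\Delta)^{-s/2}L^p$, where $L^1$ is replaced by the local Hardy space $h^1$ and $L^\infty$ by $bmo$. Unless another set is named, the subscript ``loc'' refers to $\R\setminus\{0\}$.

\begin{theorem}\label{t:V}
Let $s\in\mathbb R$, $1\le p\le\infty$ and $0<q\le\infty$. Then
$$V\in B^{s+2\alpha}_{p,q,\loc}\iff\nu\in B^s_{p,q,\loc},\qquad
V\in F^{s+2\alpha}_{p,\loc}\iff\nu\in F^s_{p,\loc}.$$
\end{theorem}

For example, if $s>0$, then $V\in\C^{s+2\alpha}_\loc$ exactly when $\mu$ has a density in $\C^s(\Sf)$. Also, $V\in B^{2\alpha}_{1,\infty,\loc}$ for every $\mu$. Theorem \ref{t:V} concerns the whole sphere and has no analogue in a single direction. Indeed, if $\nu$ lives on the coordinate axes and $x=(1,1,0,\dots,0)$, then $p_t(x)\approx t^{2-(d-2)/\alpha}$ for small $t$. So $V(x)=\infty$ when $d\ge2+3\alpha$, although $\nu$ vanishes near $x$.

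The next result gives the converse of Sztonyk's theorem and settles the critical exponents $\kappa_0=0,1,2,3$. For $d\le2\alpha$ the kernel is always continuous on $\Sf$. For $d>2\alpha$ we let
$$I_r(x)=\int_{B(x,r)}|x-y|^{2\alpha-d}\,\nu(dy).$$

\begin{theorem}\label{t:crit}
In {\rm(a)} and {\rm(b)} let $1\le\gamma\le d$.
\begin{itemize}
\item[\rm(a)] If $0<\kappa_0<2\alpha$, then $V\in\C^{\kappa_0}_\loc$ if and only if $\nu$ is a $\gamma$-measure.
\item[\rm(b)] Let $\kappa_0\in\{1,2,3\}$. For every $\gamma$-measure $\nu$ the derivatives of $V$ of order $\kappa_0$ belong to $bmo_\loc$. They belong to $L^\infty_\loc$ for every $\gamma$-measure if and only if $(d,\alpha,\gamma)$ is one of
$$(2,1,1),\qquad(2,1,2),\qquad(3,3/2,1).$$
\item[\rm(c)] Let $d>2\alpha$. Then $V$ is bounded on $\Sf$ if and only if $I_{1/2}$ is bounded on $\Sf$. It is finite and continuous on $\Sf$ if and only if $\lim_{r\to0}\sup_{\Sf}I_r=0$.
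\end{itemize}
\end{theorem}

The generator of the semigroup is the anisotropic fractional Laplacian
$$\A\varphi(x)=\frac12\int\big(\varphi(x+y)+\varphi(x-y)-2\varphi(x)\big)\,\nu(dy).$$
Its harmonic functions are defined by the mean value property, see Section \ref{s:p}. Let $B=B(0,1)$, and let $\mathcal U$ be the space of bounded Borel functions on $\R$ which are harmonic in $B$.

\begin{theorem}\label{t:h}
{\rm(a)} Let $\sigma>0$. Then $\mathcal U\subset\C^\sigma_\loc(B)$ if and only if $\nu\in B^{\sigma-\alpha}_{1,\infty,\loc}$. In that case
$$\|u\|_{\C^\sigma(B(0,1-r))}\le c\,r^{-\sigma}\|u\|_\infty,\qquad u\in\mathcal U,\ 0<r\le1/2 .$$
{\rm(b)} For $\alpha=1$ the following are equivalent: every $u\in\mathcal U$ is locally Lipschitz in $B$; every $u\in\mathcal U$ is $C^1$ in $B$; $\mu$ has a density in $L\log L(\Sf)$.
\end{theorem}

The condition in (a) always holds for $\sigma\le\alpha$. It fails for every $\sigma>\alpha$ if $\mu$ is not absolutely continuous. Proposition \ref{p:int} below gives a criterion for bounded derivatives of any integer order. In general that criterion involves a multiplier built from $\mu$, and we identify it with a classical condition only in case (b).

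Let us compare these statements with earlier work. Theorem 2 of \cite{BS}, which derives a growth bound for $\nu$ from one for $V(x)dx$, corresponds to one implication of Theorem \ref{t:V} with $p=q=\infty$ and $s\le-2\alpha$. For positive smoothness we know of no converse to Sztonyk's theorem and of no improvement of it; it is used in its original form in the recent paper \cite{TU}. For harmonic functions, \cite[Theorem 2]{Sz} gives H\"older continuity when $\gamma>d-\alpha$. Ros-Oton and Serra \cite{RS} removed this assumption and obtained $C^\alpha$ for $\alpha\ne1$ and $C^{1-}$ for $\alpha=1$. They also constructed an operator for which higher regularity fails. K\"uhn \cite{Ku} reached the Zygmund class for $\alpha=1$. The sufficiency in Theorem \ref{t:h}(a) for $\alpha<\sigma<\alpha+1$, $\sigma\notin\mathbb N$, is contained in the estimates of Fern\'andez-Real and Ros-Oton \cite{FR}. The new points in Theorem \ref{t:h} are the necessity for each individual operator, and part (b).

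The proofs in \cite{BS,Sz} integrate pointwise bounds for $p_t$. We use scaling to turn smoothness of $V$ and $\nu$ into spatial decay of a single Littlewood--Paley piece of each. The two pieces are inverse to one another, up to sign, in a weighted convolution algebra, and on this algebra a distant cutoff acts almost as a derivation. That the tail of an analytic function of a measure is governed by the derivative of the function is a principle due to Chover, Ney and Wainger \cite{CNW}. Theorem \ref{t:h}(b) requires a version of Uchiyama's theorem \cite{U} for nonsmooth multipliers. Our proof of it adapts the convexity idea from Janson's martingale theorem \cite{J}. A related use of monotonicity along the heat flow appears in \cite{Sto}.

Section \ref{s:p} fixes notation. Theorem \ref{t:V} is proved in Section \ref{s:V} and Theorem \ref{t:crit} in Section \ref{s:c}. Section \ref{s:H} contains the Hardy space inequality, and Section \ref{s:h} the proof of Theorem \ref{t:h}.

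\section{Preliminaries}\label{s:p}

We put $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$ and write $m(D)$ for the Fourier multiplier with symbol $m$. We have $\hat p_t=e^{-t\Phi}$, where
$$\Phi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy)=c\int_\Sf|\xi\cdot\theta|^\alpha\mu(d\theta)$$
is even, continuous, homogeneous of degree $\alpha$ and positive for $\xi\neq0$. Thus $\A=-\Phi(D)$ and $\hat V=1/\Phi$. We extend $\nu$ across the origin as the tempered distribution with $\hat\nu=-\Phi$. If $\nu$ is a $\gamma$-measure, then by \cite{BS,W}
\begin{equation}\label{e:heat}
p_t(x)\le c\,t^{-d/\alpha}(1+t^{-1/\alpha}|x|)^{-\alpha-\gamma}.
\end{equation}

Let $(X_t,P^x)$ be the associated process and $\tau_U$ its first exit time from $U$. A bounded function $u$ is {\it harmonic} in an open set $\Omega$ if $u(x)=E^xu(X_{\tau_U})$ for all bounded open $U$ with $\overline U\subset\Omega$ and all $x\in U$. Such a function is continuous in $\Omega$, because the Markov property gives $|u-p_t*u|(x)\le2\|u\|_\infty P^x(\tau_U\le t)$. By Dynkin's formula, a function in $C_b^\infty(\R)$ is harmonic in $\Omega$ if and only if $\A u=0$ in $\Omega$.

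The function $V$ is excessive, hence finely continuous \cite[Chapter II]{BG}. Since the semigroup has densities, two finely continuous functions which agree almost everywhere in an open set agree everywhere in it. So we need not distinguish $V$ from a continuous version of it.

Let $\Sch$ be the Schwartz class, $\D=C_c^\infty(\R\setminus\{0\})$, and $\Sch_0=\{\phi:\hat\phi\in\D\}$. Thus $f\in E_\loc$ means that $\chi f\in E$ for all $\chi\in\D$. For $j\in\Z$ and $R>0$ we use the dilations
$$\phi_j(x)=2^{jd}\phi(2^jx),\qquad\chi^R(x)=\chi(x/R).$$
Fix $\eta\in\Sch$ such that $\hat\eta$ is radial, nonincreasing, equal to $1$ on $B$ and supported in $B(0,2)$. Let $\psi=\eta-\eta_{-1}$. Fix also a real even $\tpsi\in\Sch_0$ whose Fourier transform equals $1$ for $1/4\le|\xi|\le4$. The norm of $f$ in $B^s_{p,q}$ is $\|\eta*f\|_p+\|(2^{js}\|\psi_j*f\|_p)_{j\ge1}\|_{\ell^q}$, and on a ball we use the restriction norm. If $E^s$ denotes $B^s_{p,q}$ or $F^s_p$, then (see \cite{T})
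\begin{equation}\label{e:emb}
B^{s+\delta}_{p,\infty}\subset E^s\subset B^s_{p,\infty},\qquad\delta>0 .
\end{equation}
Finite measures belong to $B^0_{1,\infty}$, hence to $B^{-d}_{p,\infty}$ for all $p$.

The real Hardy space $\Ha$ has the equivalent norm $\|(\sum_{k\in\Z}|\psi_k*f|^2)^{1/2}\|_1$ and admits an atomic decomposition \cite{St2,T}. We have $\Ha\subset h^1\subset L^1$ and $(h^1)^*=bmo$, and each map $f\mapsto f-\eta_j*f$ is bounded from $h^1$ to $\Ha$ \cite{G}. By Stein's theorem \cite{St0}, a nonnegative compactly supported measure belongs to $h^1$ if and only if it has a density in $L\log L$.

From now on we fix $0<\eps<\min(\alpha,1)$. The space $L^1_\eps=L^1((1+|x|)^\eps dx)$ is a Banach algebra under convolution, and the Wiener--L\'evy theorem holds in it \cite{ReS}: if $f\in L^1_\eps$, $K\subset\R$ is compact and $F$ is holomorphic near $\hat f(K)$, then $F\circ\hat f=\hat g$ on $K$ for some $g\in L^1_\eps$.

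Constants $c$ may depend on $d,\alpha,\mu$, on the exponents and on fixed cutoff functions. The symbol $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

\section{Symbol and potential kernel}\label{s:V}

Let $\M$ be the set of continuous functions $m$ on $\R\setminus\{0\}$ such that $m(D)\phi\in L^1_\eps$ for every $\phi\in\Sch_0$. Each $\phi\in\Sch_0$ equals $\phi*\phi'$ for some $\phi'\in\Sch_0$. Hence $\M$ is an algebra, and all derivatives of $m(D)\phi$ lie in $L^1_\eps\cap L^\infty$. Clearly $\M$ contains the smooth functions.

\begin{lemma}\label{l:W}
If $m\in\M$ is positive, then $m^z\in\M$ for all $z\in\mathbb R$. Moreover $\Phi\in\M$. If $m\in\M$ is homogeneous of degree $0$, then $m(D)$ is bounded on $\Ha$ and on $L^p$, $1<p<\infty$.
\end{lemma}
\begin{proof}
The first claim follows from the Wiener--L\'evy theorem. For the second, split $\A\phi$ according to the size of the jump $y$. The part with $|y|<1$ is the convolution of $\phi$ with a compactly supported distribution. The rest lies in $L^1_\eps$, since $\int_{|y|\ge1}|y|^\eps\nu(dy)<\infty$.

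In the last claim the kernel of $m(D)$ is $\sum_{j\in\Z}K_j$ with $K=m(D)\psi$, and
$$\int_{|x|>2|y|}|K_j(x-y)-K_j(x)|\,dx\le c\min\big(2^j|y|,(2^j|y|)^{-\eps}\big).$$
Summing in $j$ gives H\"ormander's condition. So $m(D)$ is bounded on $L^p$ and from $\Ha$ to $L^1$. It commutes with the Riesz transforms, so it is bounded on $\Ha$.
\end{proof}

For $z\in\mathbb R$ we define
$$\Lambda_zf=(1-\hat\eta(D))\,\Phi^z(D)f=\sum_{j\ge1}\big(\Phi^z(D)\psi_j\big)*f .$$

\begin{lemma}\label{l:L}
Let $E^s$ denote $B^s_{p,q}$ or $F^s_p$. Then $\Lambda_z$ maps $E^s$ into $E^{s-\alpha z}$. A compactly supported distribution $f$ belongs to $E^s$ if and only if $\Lambda_zf\in E^{s-\alpha z}$.
\end{lemma}
\begin{proof}
For Besov spaces use $\|\Phi^z(D)\tpsi_j\|_1=c2^{j\alpha z}$. For $F^s_p$ put $m=\Phi^z|\xi|^{-\alpha z}$ and write $\Lambda_z$ as the product of $m(D)(1-\hat\eta(2D))$ and $(1-\hat\eta(D))|D|^{\alpha z}$. By Lemma \ref{l:W} the first factor is bounded on $L^p$, on $h^1$ and, by duality, on $bmo$. The second has a smooth symbol of order $\alpha z$. Finally, $\Lambda_{-z}\Lambda_zf-f\in\Sch$ if $f$ has compact support.
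\end{proof}

The following proposition identifies the principal singularity of $V$.

\begin{prop}\label{p:main}
Let $s\in\mathbb R$ and $1\le p\le\infty$. If $\nu\in B^s_{p,\infty,\loc}$ and $V\in B^{s+2\alpha}_{p,\infty,\loc}$, then
\begin{equation}\label{e:main}
\chi V-\Lambda_{-2}(\chi\nu)\in B^{s+2\alpha+\eps}_{p,\infty}\qquad\text{for every }\chi\in\D .
\end{equation}
\end{prop}
\begin{proof}
Let $R=2^j$, $j\ge0$, and $\tau=s+\alpha+d-d/p$. By homogeneity, for $\phi\in L^1$,
\begin{equation}\label{e:scal}
\begin{aligned}
\phi_j*(\chi V)(x)&=R^{d-\alpha}\,\phi*(\chi^RV)(Rx),\\
\phi_j*(\chi\nu)(x)&=R^{d+\alpha}\,\phi*(\chi^R\nu)(Rx).
\end{aligned}
\end{equation}
The functions $v=\tpsi*V=\Phi^{-1}(D)\tpsi$ and $n=\tpsi*\nu=-\Phi(D)\tpsi$ belong to $L^1_\eps\cap L^\infty$. We first show that
\begin{equation}\label{e:tail}
\|v\|_{L^p(|x|>R)}+\|n\|_{L^p(|x|>R)}\le cR^{-\tau}.
\end{equation}
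This is trivial if $\tau\le0$. Let $\tau>0$, let $h$ be $V$ or $\nu$, and take $\chi_1\in\D$ equal to $1$ for $1/2\le|x|\le4$. The hypothesis and (\ref{e:scal}) give $\|\tpsi*(\chi_1^Rh)\|_p\le cR^{-\tau}$. Since $h$ is tempered and $\tpsi\in\Sch$, we have $\tpsi*((1-\chi_1^R)h)=O(R^{-\infty})$ uniformly for $R\le|x|\le2R$. Summing over dyadic shells proves (\ref{e:tail}).

Let $\chi\in\D$ vanish on $B(0,2a)$. Since $\chi$ is bounded and Lipschitz,
$$|\chi(x+y)-\chi(x)-\chi(y)|\le c\big(\mathbf 1_{|x|>a}|y|^\eps+\mathbf 1_{|y|>a}|x|^\eps\big).$$
Therefore Young's inequality and (\ref{e:tail}) yield, for large $R$,
$$\|\chi^R(n*v)-(\chi^Rn)*v-n*(\chi^Rv)\|_p\le cR^{-\tau-\eps}.$$
Here $n*v=-\tpsi*\tpsi\in\Sch$, so the first term is $O(R^{-\infty})$ in $L^p$. We convolve with the integrable function $K=\Phi^{-1}(D)\psi$. As $K*n=-\psi$ and $K*v=\Phi^{-2}(D)\psi$, we get
\begin{equation}\label{e:key}
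\|\psi*(\chi^Rv)-\Phi^{-2}(D)\psi*(\chi^Rn)\|_p\le cR^{-\tau-\eps}.
\end{equation}

We may replace $v$ by $V$ and $n$ by $\nu$ in (\ref{e:key}). Indeed, the Fourier transform of $\psi*(\chi^R(h-\tpsi*h))$ equals
$$(2\pi)^{-d}\hat\psi(\xi)\int R^d\hat\chi(R(\xi-\omega))\big(1-\hat{\tpsi}(\omega)\big)\hat h(\omega)\,d\omega ,$$
and $|\xi-\omega|\ge1/4$ wherever this expression has a nonzero integrand. So this function is $O(R^{-\infty})$ in every Schwartz seminorm. For the second term of (\ref{e:key}) we also use $\Phi^{-2}(D)\psi=(\Phi^{-2}(D)\tpsi)*\psi$.

Since $\Phi^{-2}(D)\psi_j=R^{-2\alpha}(\Phi^{-2}(D)\psi)_j$, scaling back by (\ref{e:scal}) gives
$$\|\psi_j*(\chi V-\Lambda_{-2}(\chi\nu))\|_p\le c2^{-j(s+2\alpha+\eps)}$$
for large $j$. The finitely many remaining pieces are in $L^p$, because $\chi V$ and $\chi\nu$ are finite measures.
\end{proof}

\begin{proof}[ of Theorem \ref{t:V}]
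We begin with $B^s_{p,\infty}$. Assume one of the two conditions $\nu\in B^s_{p,\infty,\loc}$ and $V\in B^{s+2\alpha}_{p,\infty,\loc}$. Both hold with $s$ replaced by $t=\min(s,-d-2\alpha)$. If both hold for some $t\le s$, then Proposition \ref{p:main} and Lemma \ref{l:L} show that they are equivalent for the exponent $\min(s,t+\eps)$. So both hold for that exponent. After finitely many steps we reach $s$.

Now let $E^s$ be $B^s_{p,q}$ or $F^s_p$, and assume $\nu\in E^s_\loc$ or $V\in E^{s+2\alpha}_\loc$. By (\ref{e:emb}) and the first part, (\ref{e:main}) holds. Using (\ref{e:emb}) again, we see that $\chi V\in E^{s+2\alpha}$ if and only if $\Lambda_{-2}(\chi\nu)\in E^{s+2\alpha}$. By Lemma \ref{l:L} this is equivalent to $\chi\nu\in E^s$.
\end{proof}

In particular, either hypothesis of Proposition \ref{p:main} suffices for (\ref{e:main}).

\section{Critical exponents}\label{s:c}

The next lemma is standard; its second part goes back to Adams \cite{A}.

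\begin{lemma}\label{l:gamma}
For $0<\gamma<d$, $\nu$ is a $\gamma$-measure if and only if $\nu\in\C^{\gamma-d}_\loc$. For $0<\gamma\le d$, every $\gamma$-measure belongs to $F^{\gamma-d}_{\infty,\loc}$.
\end{lemma}
\begin{proof}
Let $\lambda=\chi\nu$ with $0\le\chi\in\D$. Suppose that $\lambda\in\C^{\gamma-d}$ and $\gamma<d$. Take $0\le\phi\in\Sch$ with $\phi(0)>0$ and $\hat\phi$ supported in $B$. Then $\|\phi_j*\lambda\|_\infty\le c\|\eta_j*\lambda\|_\infty\le c2^{j(d-\gamma)}$, which gives $\lambda(B(x,r))\le cr^\gamma$.

Conversely, assume this bound. If $\gamma=d$, then $\lambda\in L^\infty\subset bmo$. If $\gamma<d$, the kernel $J$ of $(1-\Delta)^{(\gamma-d)/2}$ is integrable, $0\le J\le c|x|^{-\gamma}$ and $|\nabla J|\le c|x|^{-\gamma-1}$. The part of $\lambda$ in $B(x,2r)$ contributes at most $c$ to the mean of $J*\lambda$ over $B(x,r)$. The rest contributes at most $cr\int_{|y-x|\ge2r}|y-x|^{-\gamma-1}\lambda(dy)\le c$ to the oscillation on this ball. Hence $J*\lambda\in bmo$, that is, $\lambda\in F^{\gamma-d}_\infty\subset\C^{\gamma-d}$.
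\end{proof}

Suppose that $\nu$ is a $\gamma$-measure and $k=\kappa_0\in\{1,2,3\}$. By Lemma \ref{l:gamma} and (\ref{e:main}),
\begin{equation}\label{e:Wk}
\chi V\in W^{k,\infty}\iff\Lambda_{-2}(\chi\nu)\in W^{k,\infty},\qquad\chi\in\D .
\end{equation}

\begin{lemma}\label{l:yes}
If $(d,\alpha,\gamma)$ is one of the three triples in Theorem \ref{t:crit}{\rm(b)}, then $V\in W^{k,\infty}_\loc$ for every $\gamma$-measure.
\end{lemma}
\begin{proof}
Let first $\gamma=1$ and $d=2\alpha$, so that $k=1$. The function $K=\partial_i\Phi^{-2}(D)\psi$ is odd, and $\partial_i\Phi^{-2}(D)\psi_j=2^jK(2^j\cdot)$. Since $K=K*\tpsi$ and $K\in L^1_\eps$, the integrals of $(1+|x|)^\eps(|K|+|\nabla K|)$ over all lines are uniformly bounded. For $\theta\in\Sf$ and $z\perp\theta$ put $K^\theta(z)=\int K(z+t\theta)dt$. Then $K^\theta(0)=0$ by oddness, so $|K^\theta(z)|\le c\min(|z|,|z|^{-\eps})$.

The measure $\chi\nu$ is the $\mu(d\theta)$-integral of the measures $b_\theta(r)dr$ on the lines $\mathbb R\theta$, where the functions $b_\theta(r)=\mathbf 1_{r>0}\chi(r\theta)r^{-1-\alpha}$ are uniformly bounded and Lipschitz. At $x=z+r_0\theta$, $z\perp\theta$, the line $\mathbb R\theta$ contributes to $2^jK(2^j\cdot)*(\chi\nu)$ the amount
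$$\int K(2^jz+t\theta)\,b_\theta(r_0-2^{-j}t)\,dt=b_\theta(r_0)K^\theta(2^jz)+O(2^{-j\eps}).$$
The sum of the absolute values over $j\ge1$ is bounded uniformly in $x$ and $\theta$. So $\nabla\Lambda_{-2}(\chi\nu)$ is bounded, and (\ref{e:Wk}) applies.

Now let $d=\gamma=2$ and $\alpha=1$. Fourier inversion in polar coordinates gives
$$\int_T^\infty p_t(x)dt=\frac1{4\pi^2}\int_\Sf\frac{T\,d\theta}{T^2\Phi(\theta)^2+(x\cdot\theta)^2}.$$
Letting $T\to0$ we get $V(x)=1/(2\pi\Phi(x^\perp))$, where $x^\perp=(-x_2,x_1)$. On the circle, $\Phi$ is a multiple of the convolution of $\mu$ with $|\cos|$. The second derivative of $|\cos|$ is a finite measure and $\mu$ has a bounded density. Hence $\Phi$ and $V$ belong to $W^{2,\infty}_\loc$.
\end{proof}

\begin{lemma}\label{l:no}
For every other triple with $1\le\gamma\le d$ and $k=\kappa_0\in\{1,2,3\}$ there is a $\gamma$-measure for which $V\notin W^{k,\infty}_\loc$.
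\end{lemma}
\begin{proof}
Write $y=(y',y_d)$. Suppose first that $\gamma>1$. Define a homogeneous harmonic polynomial $Y$ on $\mathbb R^{d-1}$, of degree $l$, by
$$Y=y_1\ \ (k\text{ odd}),\qquad Y=1\ \ (k=2,\ \gamma<d),\qquad Y=y_1y_2\ \ (k=2,\ \gamma=d\ge3).$$
Let
$$h(y')=|y'|^{\gamma-d}\big(1+Y(y'/|y'|)\big),\qquad\nu(dy)=h(y'\operatorname{sgn}y_d)\,|y|^{-\alpha-\gamma}dy .$$
This is a symmetric, nondegenerate $\gamma$-measure with the required homogeneity. If $\gamma=1$, the only triple left is $(2,3/2,1)$, with $k=2$. Then we let $\nu$ be the measure $|t|^{-1-\alpha}dt$ on both axes, and we put $h=\delta_0$ and $Y=1$.

Let $x_0=(0,\dots,0,1)$, and let $\chi\in\D$ be supported near $x_0$ with $\chi(x_0)=1$. Then $\chi\nu=b(y)h(y')dy$ with $b\in C_c^\infty$ and $b(x_0)=1$. Let $Q(\xi')=Y(\xi')|\xi'|^{k-l}$, which is a polynomial, and let $K=Q(\nabla)\Phi^{-2}(D)\psi$. Since $k-2\alpha=\gamma-d$,
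$$a_j:=Q(\nabla)\Phi^{-2}(D)\psi_j*(\chi\nu)(x_0)=\int K(-z)\,b(x_0+2^{-j}z)\,h(z')\,dz .$$
We have $\int|K(-z)|h(z')dz<\infty$, because $K=K*\tpsi$, $K\in L^1$, and $h(z')dz$ has uniformly bounded mass on unit balls. Hence $a_j$ converges to a nonzero multiple of
$$a=\int_{\mathbb R^{d-1}}\hat\psi(\xi',0)\,Q(\xi')\,\Phi(\xi',0)^{-2}\,\hat h(\xi')\,d\xi' .$$
Off the origin, the Fourier transform of $|y'|^{\gamma-d}Y(y'/|y'|)$ is a nonzero multiple of $Y(\xi')|\xi'|^{1-\gamma-l}$ \cite[Chapter III, \S3]{St1}. The term $|y'|^{\gamma-d}$ of $h$ contributes nothing to $a$ if $k$ is odd, by parity, or if $\gamma=d$. If $Y=1$, it doubles the other term. For $h=\delta_0$ we have $\hat h=1$. So in every case
$$a=c'\int\hat\psi(\xi',0)\,Y(\xi')^2\,|\xi'|^{k+1-\gamma-2l}\,\Phi(\xi',0)^{-2}\,d\xi'$$
with $c'\ne0$, and therefore $a\ne0$. The sums $\sum_{j=2}^Na_j=(\eta_N-\eta_1)*Q(\nabla)\Lambda_{-2}(\chi\nu)(x_0)$ are thus unbounded. So $\Lambda_{-2}(\chi\nu)\notin W^{k,\infty}$, and we conclude by (\ref{e:Wk}).
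\end{proof}

\begin{proof}[ of Theorem \ref{t:crit}]
Part (a) and the $bmo$ statement in (b) follow from Theorem \ref{t:V} and Lemma \ref{l:gamma}. The rest of (b) is Lemmas \ref{l:yes} and \ref{l:no}.

Each of the four conditions in (c) implies that $\nu$ is a $(d-2\alpha)$-measure. For the conditions on $I_r$ this is immediate, and for those on $V$ it follows from Theorem \ref{t:V} and Lemma \ref{l:gamma}. So we may assume this property. Then (\ref{e:heat}) gives $tp_t(x)\le c\min(t^{1-d/\alpha},|x|^{\alpha-d})$. Hence
$$V_2(x)=\int_0^\infty tp_t(x)\,dt$$
is continuous and positive off the origin, and $V_2(x)\approx|x|^{2\alpha-d}$ by homogeneity. Its Fourier transform is the locally integrable function $\Phi^{-2}$.

Take $0\le\chi\in\D$ equal to $1$ for $1/4\le|x|\le2$, and let $U=V_2*(\chi\nu)$. The function $U-\Lambda_{-2}(\chi\nu)$ has an integrable Fourier transform, and $\chi V-\Lambda_{-2}(\chi\nu)\in\C^\eps$ by (\ref{e:main}). Thus $V=U+g$ almost everywhere near $\Sf$, with $g$ continuous. Since $U$ is excessive, the equality holds everywhere near $\Sf$. On $\Sf$ we have $c^{-1}I_{1/2}\le U\le c(1+I_{1/2})$, which proves the first equivalence.

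The continuous functions $\min(V_2,N)*(\chi\nu)$ increase to $U$ as $N\to\infty$. By Dini's theorem, $U$ is finite and continuous on $\Sf$ if and only if $(V_2-N)^+*(\chi\nu)\to0$ uniformly on $\Sf$. As $V_2\approx|x|^{2\alpha-d}$, this is equivalent to $\sup_\Sf I_r\to0$.
\end{proof}

\section{Hardy space inequality}\label{s:H}

Let $w$ be the Gaussian with $\hat w(\xi)=e^{-|\xi|^2}$. We need a well-known logarithmic bound for a shifted maximal function.

\begin{lemma}\label{l:shift}
If $j\ge0$ and $|h|\le2^j$, then
$$\Big\|\sup_{k\in\Z}|w_k*f(\cdot-2^{-k}h)|\Big\|_1\le c(j+1)\|f\|_{\Ha}.$$
\end{lemma}
\begin{proof}
It suffices to consider an atom $f$ supported in $B(0,r)$, with $|f|\le r^{-d}$ and $\int f=0$. On $B(0,2r)$ the supremum is at most $r^{-d}$. Outside this ball we replace it by the sum over $k$. The $k$th term has integral at most $c2^kr$ if $2^{-k}\ge r$, and at most $c2^{-k}/r$ if $2^{-k}\le2^{-j-1}r$. There are at most $j+1$ other terms, each with integral at most $c$.
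\end{proof}

\begin{lemma}\label{l:U}
Let $\alpha=1$. If $f\in\Sch$ is real and $\hat f$ vanishes near the origin, then $\|f\|_{\Ha}\le c\|G\|_1$, where $G=(f,\nabla\Phi^{-1}(D)f)$.
\end{lemma}
\begin{proof}
The function $G$ takes values in $\mathbb R^{1+d}$, and $\hat G=\Theta\hat f$ with $\Theta=(1,i\xi/\Phi)$. By Lemma \ref{l:W}, $\|G\|_{\Ha}\le c\|f\|_{\Ha}<\infty$. Put $G^k=w_k*G$. For a unit vector $e=(e_0,e')\in\mathbb R^{1+d}$ let $\Pi_e=I-e\otimes e$.

{\it Step 1.} Separating real and imaginary parts, we find
$$q_e:=|\Pi_e\Theta|^2\ge|e'|^2+e_0^2|\xi|^2/\Phi^2>0 .$$
Let $K^e$ be the vector-valued kernel with Fourier transform $\hat\psi\,e^{|\xi|^2}\,\overline{\Pi_e\Theta}/q_e$, and let $\rho=\sup_e|K^e|$. We claim that $\rho\in L^1_\eps$. Both $\Pi_e\Theta$ and $q_e$ are polynomials in $e$ with coefficients in $\M$. For a fixed unit vector $\bar e$ we have $1/q_{\bar e}\in\M$ by Lemma \ref{l:W}. Expand $1/q_e=\sum_n(q_{\bar e}-q_e)^nq_{\bar e}^{-n-1}$ and multiply each factor by $\hat{\tpsi}$. This represents $K^e$ as a power series in $e-\bar e$ which converges absolutely in $L^1_\eps$ for $e$ near $\bar e$. Finitely many such neighbourhoods cover the unit sphere, which proves the claim.

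Since $\psi_k*f=\int(K^e)_k(\cdot-y)\cdot\Pi_eG^k(y)dy$, we have for all $k$, $x$ and $e$
\begin{equation}\label{e:rec}
|\psi_k*f(x)|\le\int|\Pi_eG^k|\,d\pi,\qquad\text{where }\pi(dy)=\rho_k(x-y)\,dy .
\end{equation}

{\it Step 2.} Fix $k$ and $x$. For $j\ge0$ let $A_j=B(x,2^{j-k})$, and let $S_0=A_0$ and $S_j=A_j\setminus A_{j-1}$ for $j\ge1$. Define
$$m=\int|G^k|\,d\pi,\qquad m_{j,k}(x)=\int_{S_j}|G^k|\,d\pi,$$
$$\Gamma_{j,k}(x)=\inf_e\int_{A_j}\big(|G^k|-e\cdot G^k\big)\,d\pi .$$
In (\ref{e:rec}) take $e=G^k(y')/|G^k(y')|$, multiply by $|G^k(y')|$ and integrate against $\pi(dy')$. We obtain
$$m\,|\psi_k*f(x)|\le2\sum_{j\ge0}\int_{S_j}\int_{A_j}|G^k(y)\wedge G^k(y')|\,\pi(dy)\pi(dy').$$
For all vectors $a,b$ and every unit vector $e$,
$$|a\wedge b|\le|a||\Pi_eb|+|b||\Pi_ea|,\qquad|\Pi_ea|^2\le2|a|(|a|-e\cdot a).$$
We apply these inequalities to the $j$th double integral, with the vector $e$ which is optimal for $\Gamma_{j,k}$. By the Cauchy--Schwarz inequality the integral is at most $m_{j,k}(2m\Gamma_{j,k})^{1/2}+m(2m_{j,k}\Gamma_{j,k})^{1/2}$. Since $m_{j,k}\le m$, it follows that
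\begin{equation}\label{e:pt}
|\psi_k*f|\le6\sum_{j\ge0}(m_{j,k}\Gamma_{j,k})^{1/2}.
\end{equation}
If $m=0$, this is immediate from (\ref{e:rec}).

{\it Step 3.} The numbers $N_k=\|G^k\|_1$ are nondecreasing in $k$ and at most $\|G\|_1$. Let $e(z)$ be a measurable unit vector with $e(z)\cdot(w_{k-j}*G^k)(z)=|w_{k-j}*G^k(z)|$. Test the infimum defining $\Gamma_{j,k}(x)$ with $e(z)$, average over $z\in B(x,2^{j-k})$, and integrate in $x$. The integrand is nonnegative, $\rho\in L^1$, and only pairs with $|z-y|\le2^{j-k+1}$ occur. Hence
\begin{align*}
\int\Gamma_{j,k}\,dx&\le c\iint w_{k-j}(z-y)\big(|G^k(y)|-e(z)\cdot G^k(y)\big)\,dy\,dz\\
&=c\big(N_k-\|w_{k-j}*G^k\|_1\big)\le c(N_k-N_{k-j-1}).
\end{align*}
The last step holds because $w_{k-j-1}$ is the convolution of $w_{k-j}*w_k$ with a Gaussian. The sum over $k$ telescopes, so
$$\sum_k\int\Gamma_{j,k}\,dx\le c(j+1)\|G\|_1 .$$

{\it Step 4.} For $j\ge1$ we have $m_{j,k}(x)=\int_{2^{j-1}\le|h|<2^j}\rho(h)|G^k(x-2^{-k}h)|dh$, and similarly for $j=0$. Since $\rho\in L^1_\eps$, Lemma \ref{l:shift} gives
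$$\int\sup_km_{j,k}\,dx\le c(j+1)2^{-j\eps}\|f\|_{\Ha}.$$
Combining this with (\ref{e:pt}) and Step 3, we get
\begin{align*}
\|f\|_{\Ha}&\le c\sum_{j\ge0}\Big(\int\sup_km_{j,k}\,dx\Big)^{1/2}\Big(\sum_k\int\Gamma_{j,k}\,dx\Big)^{1/2}\\
&\le c\,\|f\|_{\Ha}^{1/2}\|G\|_1^{1/2}.
\end{align*}
As $\|f\|_{\Ha}$ is finite, the lemma follows.
\end{proof}

\section{Harmonic functions}\label{s:h}

Fix $\zeta\in C_c^\infty(B(0,1/2))$ equal to $1$ near the origin, and let $\chi_0=\zeta^2-\zeta\in\D$, where $\zeta^2(x)=\zeta(x/2)$ as in Section \ref{s:p}. Define
$$M=\delta_0+\A(\zeta V),\qquad L=\Phi(D)(\chi_0V).$$
The difference $L-\Lambda_1(\chi_0V)=-(\A\eta)*(\chi_0V)$ has integrable derivatives of all orders.

\begin{lemma}\label{l:M}
We have $M=\sum_{i\ge0}L_{-i}$ in $\Sch'$. If $\sigma>0$ and $\nu\in B^{\sigma-\alpha}_{1,\infty,\loc}$, then $M\in B^\sigma_{1,\infty}$; in particular $M\in L^1$ for every $\mu$. For $u\in\mathcal U$ and $0<r<1$,
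\begin{equation}\label{e:mv}
u=r^{-d}M^r*u\quad\text{on }B(0,1-r).
\end{equation}
\end{lemma}
\begin{proof}
The function
$$\hat M(\xi)=1-(2\pi)^{-d}\int\hat\zeta(\omega)\frac{\Phi(\xi)}{\Phi(\xi-\omega)}\,d\omega$$
is continuous. It tends to $1-\zeta(0)=0$ at infinity: the region $|\omega|>|\xi|/2$ contributes $O(|\xi|^{-\infty})$, and elsewhere the quotient is bounded and tends to $1$. By homogeneity $\hat L(\xi)=\hat M(\xi)-\hat M(2\xi)$, which gives the series.

If $\nu\in B^{\sigma-\alpha}_{1,\infty,\loc}$, then $L\in B^\sigma_{1,\infty}$ by Theorem \ref{t:V} and Lemma \ref{l:L}. Hence
$$\|\psi_j*M\|_1\le\sum_{i\ge0}\|\psi_{j+i}*L\|_1\le c2^{-j\sigma},\qquad j\ge1 .$$
Also $\eta*M=\eta+(\zeta V)*\A\eta\in L^1$. So $M\in B^\sigma_{1,\infty}$, and we can always take $\sigma=\alpha$.

Let $u\in\mathcal U$ and $\varphi\in C_c^\infty(B(0,1/4))$. Then $\varphi*u\in C_b^\infty$ is harmonic in $B(0,3/4)$, so $\A(\varphi*u)=0$ there. Consequently
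$$M*u*\varphi(0)=u*\varphi(0)+(\zeta V)*\A(\varphi*u)(0)=u*\varphi(0).$$
Both $u$ and $M*u$ are continuous at $0$, so $u(0)=M*u(0)$. Applying this to $u(x+r\,\cdot)$ gives (\ref{e:mv}).
\end{proof}

For the converse statements we need harmonic functions concentrated at a given frequency.

\begin{lemma}\label{l:test}
Let $\chi\in\D$ be real and vanish on $B(0,r)$, and let $g$ be real with $\|g\|_\infty\le1$. For $j\ge1$ put $K^{(j)}=\Phi(D)\psi_j$ and $u^{(j)}=V*\big(\chi\cdot(K^{(j)}*g)\big)$. Then $u^{(j)}\in C_b^\infty$ is harmonic in $B(0,r)$, and, uniformly in $g$,
\begin{gather}
\|u^{(j)}-\tpsi_j*u^{(j)}\|_\infty=O(2^{-j\infty}),\label{e:t1}\\
\|u^{(j)}-\psi_j*(\chi g)\|_\infty\le c2^{-j\eps}.\label{e:t2}
\end{gather}
Moreover, for every multiindex $\beta$,
\begin{equation}\label{e:t3}
D^\beta u^{(j)}(0)=(-1)^{|\beta|}\int g\cdot K^{(j)}*(\chi D^\beta V)\,dx .
\end{equation}
\end{lemma}
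\begin{proof}
Let $f=\chi\cdot(K^{(j)}*g)\in C_c^\infty$. The Fourier transform of $u^{(j)}$ is $\hat f/\Phi$. So $u^{(j)}\in C_b^\infty$, and $\A u^{(j)}=-f$ vanishes on $B(0,r)$. Formula (\ref{e:t3}) holds because $V$ and $K^{(j)}$ are even.

The spectrum of $(\eta_{j-3}*\chi)(K^{(j)}*g)$ lies in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, and $\chi-\eta_{j-3}*\chi=O(2^{-j\infty})$ in $\Sch$. The derivatives of $K^{(j)}*g$ are bounded by powers of $2^j$. Hence $f-\tpsi_j*f=O(2^{-j\infty})$ in $W^{d+1,1}$. This gives (\ref{e:t1}), since $\|V*h\|_\infty\le\|\hat h/\Phi\|_1\le c\|h\|_{W^{d+1,1}}$.

Next, $\tpsi_j*u^{(j)}=(\tpsi_j*V)*f$, where $\|\tpsi_j*V\|_1=c2^{-j\alpha}$ and $(\tpsi_j*V)*K^{(j)}=\psi_j$. Also
$$\|f-K^{(j)}*(\chi g)\|_\infty\le c\int|y|^\eps|K^{(j)}(y)|\,dy\le c2^{j(\alpha-\eps)}.$$
Together with (\ref{e:t1}) this proves (\ref{e:t2}).
\end{proof}

\begin{proof}[ of Theorem \ref{t:h}{\rm(a)}]
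If $\nu\in B^{\sigma-\alpha}_{1,\infty,\loc}$, then the norm of $r^{-d}M^r$ in $B^\sigma_{1,\infty}$ is at most $cr^{-\sigma}$, and the estimate follows from (\ref{e:mv}).

Conversely, let $\mathcal U\subset\C^\sigma_\loc(B)$. With the supremum norm, $\mathcal U$ is a Banach space. By the closed graph theorem and scaling, $\|\zeta^ru\|_{\C^\sigma}\le c(r)\|u\|_\infty$ for bounded $u$ harmonic in $B(0,r)$. We apply this to the functions of Lemma \ref{l:test}, which are uniformly bounded by (\ref{e:t2}). Since $\zeta^r=1$ near $0$, (\ref{e:t1}) gives
$$|u^{(j)}(0)|\le|\tpsi_j*(\zeta^ru^{(j)})(0)|+O(2^{-j\infty})\le c2^{-j\sigma}.$$
Taking the supremum over $g$ in (\ref{e:t3}), we get $\|K^{(j)}*(\chi V)\|_1\le c2^{-j\sigma}$. As $\psi_j=(\tpsi_j*V)*K^{(j)}$, it follows that $\chi V\in B^{\sigma+\alpha}_{1,\infty}$. By Theorem \ref{t:V}, $\nu\in B^{\sigma-\alpha}_{1,\infty,\loc}$.
\end{proof}

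\begin{prop}\label{p:int}
Let $k\ge1$ be an integer. Then $\mathcal U\subset W^{k,\infty}_\loc(B)$ if and only if $D^\beta\Lambda_{-1}(\chi\nu)$ is a finite measure for all $\chi\in\D$ and $|\beta|=k$. If these measures are integrable functions, then $\mathcal U\subset C^k(B)$.
\end{prop}
\begin{proof}
Either condition implies $\nu\in B^{k-\alpha}_{1,\infty,\loc}$, the first by Theorem \ref{t:h}(a) and the second by Lemma \ref{l:L}. So $V\in B^{k+\alpha}_{1,\infty,\loc}$, and applying $\Lambda_1$ to (\ref{e:main}) gives
\begin{equation}\label{e:red}
\Lambda_1(\chi V)-\Lambda_{-1}(\chi\nu)\in B^{k+\eps}_{1,\infty}\subset W^{k,1}.
\end{equation}
Let $|\beta|=k$. If $D^\beta\Lambda_{-1}(\chi_0\nu)$ is a finite measure, or an integrable function, then so is $D^\beta L$ by (\ref{e:red}). The same is then true of $D^\beta M=\sum_{i\ge0}2^{-ik}(D^\beta L)_{-i}$. By (\ref{e:mv}), $D^\beta u$ is locally bounded, respectively continuous.

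Conversely, let $\mathcal U\subset W^{k,\infty}_\loc(B)$. By (\ref{e:t2}) and $\sum_{j=1}^N\psi_j=\eta_N-\eta$, the sums $\sum_{j=1}^Nu^{(j)}$ are bounded uniformly in $N$ and $g$. By the closed graph theorem so are their derivatives of order $k$ at $0$. Now (\ref{e:t3}) shows that $\sum_{j=1}^NK^{(j)}*(\chi D^\beta V)$ is bounded in $L^1$. Hence $\Lambda_1(\chi D^\beta V)$ is a finite measure. Since $D^\beta(\chi V)-\chi D^\beta V\in B^{1+\alpha}_{1,\infty}$, also $D^\beta\Lambda_1(\chi V)$ is a finite measure. We conclude by (\ref{e:red}).
\end{proof}

\begin{proof}[ of Theorem \ref{t:h}{\rm(b)}]
If $\mu$ has a density in $L\log L$, then $\chi\nu\in h^1=F^0_1$ for all $\chi\in\D$. By Lemma \ref{l:L}, $\Lambda_{-1}(\chi\nu)\in F^1_1\subset W^{1,1}$. So $\mathcal U\subset C^1(B)$ by Proposition \ref{p:int}, and $C^1$ functions are locally Lipschitz.

Suppose now that every $u\in\mathcal U$ is locally Lipschitz in $B$. Let $0\le\chi\in\D$ and $f=\chi\nu-\eta*(\chi\nu)$. By Proposition \ref{p:int}, $\nabla\Phi^{-1}(D)f=\nabla\Lambda_{-1}(\chi\nu)$ is a finite measure. Lemma \ref{l:U}, applied to $w_n*f$, shows that $\sup_n\|w_n*f\|_{\Ha}<\infty$. By Fatou's lemma the square function of $f$ is integrable. Since $\hat f$ vanishes near the origin, $f\in\Ha$. Therefore $\chi\nu\in h^1$, and by Stein's theorem $\chi\nu$ has a density in $L\log L$. Taking $\chi=1$ near $\Sf$, we see that $\mu$ has a density in $L\log L(\Sf)$.
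\end{proof}

\end{document}
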